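# A short proof of the Crisp–Laca theorems on Toeplitz algebras of right-angled Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crisp and Laca determined all ideals of the Toeplitz C\*-algebra of a right-angled Artin group with trivial centre. They also gave a presentation of its boundary quotient and showed that this quotient is purely infinite and simple. We prove these results in full directly from the defining relations. A single compression argument gives both the ideal structure and pure infiniteness, for all graphs at once.

## 1. Introduction

### The theorem

Let $\Gamma$ be a simple graph with a nonempty vertex set $S$, finite or infinite. Write $\operatorname{lk}(s)$ for the set of vertices adjacent to $s$, so that $s\notin\operatorname{lk}(s)$. Let $\mathcal T$ be the universal unital C\*-algebra with generators $V_s$, $s\in S$, and relations

1. $V_s^*V_s=1$;
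2. $V_sV_t=V_tV_s$ and $V_s^*V_t=V_tV_s^*$ if $s,t$ are adjacent;
3. $V_s^*V_t=0$ if $s,t$ are distinct and not adjacent.

The projections $V_sV_s^*$ commute. For finite $F\subseteq S$ put
$$e_F=\prod_{s\in F}(1-V_sV_s^*),\qquad e_\emptyset=1 .$$

A *component* is the vertex set of a connected component of the complementary graph $\Gamma^{\rm opp}$. A *block* is a finite subset of $S$, possibly empty, that is a union of components. Equivalently, a finite set $F$ is a block if $F\subseteq\operatorname{lk}(s)$ for every $s\notin F$. Ideals are closed and two-sided, and $\langle X\rangle$ is the ideal generated by $X$. Define
$$\mathcal O=\mathcal T/\langle e_C: C\text{ a finite component}\rangle .$$

Let $P=\langle S\mid st=ts\text{ for adjacent }s,t\rangle^+$ be the right-angled Artin monoid, the positive cone of the Artin group $A_\Gamma$. Its *Toeplitz algebra* is generated by the left translations on $\ell^2(P)$. The algebra $C^*(P)$ is universal for isometric representations $W$ of $P$ that are covariant in the sense of Nica [N]:
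$$W_pW_p^*W_qW_q^*=\begin{cases}W_uW_u^*&\text{if }pP\cap qP=uP,\\ 0&\text{if }pP\cap qP=\emptyset.\end{cases}$$

A finite set $H\subseteq P$ is a *foundation set* if $pP\cap HP\ne\emptyset$ for all $p\in P$. The *boundary quotient* is obtained from $C^*(P)$ by imposing
$$f_H:=\prod_{h\in H}(1-W_hW_h^*)=0\qquad\text{for all foundation sets }H .$$
Crisp and Laca write this algebra as $C(\partial\Omega)\rtimes A_\Gamma$, where $\partial\Omega$ is by definition the spectrum of these relations together with Nica's [CL2, Definition 3.4]. The descriptions agree because the crossed product over the spectrum of a set of relations is universal for partial representations satisfying them [ELQ, Theorem 4.4]. We make no use of the crossed product.

**Theorem** (Crisp–Laca). *Suppose that $\Gamma^{\rm opp}$ has no isolated vertex.*

**(a)** *The map $\mathcal U\mapsto\langle e_B:B\in\mathcal U\rangle$ is an isomorphism from the lattice of upward closed families of blocks onto the lattice of ideals of $\mathcal T$. Its inverse is $I\mapsto\{B: e_B\in I\}$.*

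**(b)** *The algebra $\mathcal O$ is purely infinite and simple.*

**(c)** *The algebra $\mathcal T$ is canonically isomorphic to $C^*(P)$ and to the Toeplitz algebra, and $\mathcal O$ is canonically isomorphic to the boundary quotient.*

This contains both main results of [CL2], Theorems 6.7 and 8.3. It also contains their Corollary 8.5 on presentations of quotients, since an upward closed family of blocks is generated by its minimal members.

### Previous proofs

The first half of (c) is from [CL1]. The proof of the rest in [CL2] goes through partial actions. It establishes amenability and topological freeness on every closed invariant subset of the Nica spectrum. It classifies these subsets, first for irreducible monoids and then for direct sums, and applies the ideal theorem of Exel, Laca and Quigg [ELQ]. Pure infiniteness takes a separate argument.

Later work has generalised or shortened parts of this proof.

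- Starling [S], Laca and Sehnem [LS], and Li [L] give general criteria for boundary quotients to be simple and purely infinite.
- Li [L] analyses the ideal structure for all irreducible Artin–Tits monoids, using groupoids and Garside normal forms.
- Eilers, Li and Ruiz [ELR, §2.3] obtain the primitive ideal space for every countable graph. They use the irreducible case of [CL2] and Blackadar's theorem on primitive ideals of infinite tensor products.
- Ivanov [I] works directly with the generators to compute K-theory, but takes the Crisp–Laca theorems as input.

### What is new

The contribution of this paper is the proof. It uses no spectrum, partial action, groupoid, amenability theorem or tensor product. It makes no reduction to irreducible monoids and needs no separate treatment of infinite components. Apart from basic C\*-algebra facts, its only analytic tool is averaging over a torus. I know of no earlier proof of the whole theorem from the relations alone.

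The central step is the following statement. We keep the notation $V_s$, $e_F$ for images in quotients.

**Proposition.** *Suppose that $\Gamma^{\rm opp}$ has no isolated vertex. Let $A=\mathcal T/J$, where $J$ is generated by some of the projections $e_F$. For every nonzero $x\in A$ there are $g,g'\in A$ and a block $B$ such that*
$$gxg'=e_B\neq0 .$$

Three devices are borrowed. The scheme of averaging and compressing, and the word $s^Nt$ in Lemma 2, go back to Cuntz [C]. The matrix units in Lemma 3 are analogues of those of Raeburn, Sims and Yeend [RSY, §3]. The use of identity (2.1) to shrink $F$ appears in Ivanov [I, proof of Lemma 2.3].

## 2. Three computations

For $p=s_1\cdots s_k\in P$ put $V_p=V_{s_1}\cdots V_{s_k}$. Let $d_s(p)$ be the number of occurrences of the letter $s$ in $p$, and put $d(p)=(d_s(p))_{s\in S}$. We call $V_pV_q^*$ a *monomial* of *degree* $d(p)-d(q)$. A *polynomial* is a linear combination of monomials. It is *homogeneous* if these monomials all have the same degree.

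**Lemma 1.** *Let $p,q\in P$. Either $V_p^*V_q=0$, or we can write $p=ra$ and $q=rb$ with every letter of $a$ adjacent to every letter of $b$. In the latter case $V_p^*V_q=V_bV_a^*$.*

*Proof.* The last assertion follows from relations 1 and 2. For the first we use induction on the length of $p$. The case $p=1$ is trivial. Let $p=sp'$ and assume $V_p^*V_q\ne0$.

If all letters of $q$ lie in $\operatorname{lk}(s)$, then $V_p^*V_q=V_{p'}^*V_qV_s^*$. Induction gives $p'=ra'$ and $q=rb$. Since $s$ commutes with $r$, we may take $a=sa'$.

Otherwise, consider the first letter outside $\operatorname{lk}(s)$ in a word for $q$. It must be $s$, because $V_s^*V_q\ne0$. Hence $q=sq'$ and $V_p^*V_q=V_{p'}^*V_{q'}$. Apply induction to $p',q'$ and replace $r$ by $sr$. ∎

Thus a product of monomials is zero or a monomial, and degrees add. In particular, the polynomials form a dense \*-subalgebra of $\mathcal T$.

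The product $(1-V_tV_t^*)V_s$ equals $0$ if $t=s$, equals $V_s(1-V_tV_t^*)$ if $t\in\operatorname{lk}(s)$, and equals $V_s$ otherwise. Therefore
$$e_FV_s=\begin{cases}0&\text{if }s\in F,\\ V_s\,e_{F\cap\operatorname{lk}(s)}&\text{if }s\notin F.\end{cases}\tag{2.1}$$
For a block $B$ and $p\in P$, this gives
$$e_BV_p=\begin{cases}0&\text{if $p$ has a letter in }B,\\ V_p\,e_B&\text{otherwise.}\end{cases}\tag{2.2}$$

The next lemma will remove monomials of nonzero degree.

**Lemma 2.** *Let $s,t$ be distinct and not adjacent, and suppose $d_s(p)\ne d_s(q)$. If $w=s^Nt$ with $N>\max\{d_s(p),d_s(q)\}$, then $V_w^*V_pV_q^*V_w=0$.*

*Proof.* Taking adjoints if necessary, assume $i:=d_s(p)>j:=d_s(q)$. We may also assume that $V_{s^N}^*V_p$ and $V_{s^N}^*V_q$ are nonzero.

Apply Lemma 1 to write $s^N=ra$ and $p=rp'$. Then $r$ is a power of $s$, and $a$ contains $s$ because $N>i$. So all letters of $p'$ lie in $\operatorname{lk}(s)$, and $p=s^ip'$. Likewise $q=s^jq'$ with all letters of $q'$ in $\operatorname{lk}(s)$. Hence $V_pV_q^*V_s^N=V_s^{N+i-j}V_{p'}V_{q'}^*$, and
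$$V_w^*V_pV_q^*V_w=V_t^*V_s^{\,i-j}V_{p'}V_{q'}^*V_t=0 .\qquad∎$$

Polynomials of degree zero are handled by linear algebra.

**Lemma 3.** *In any quotient of $\mathcal T$, let $y\neq0$ be a self-adjoint homogeneous polynomial of degree $0$. There are a homogeneous polynomial $z$, a finite set $F\subseteq S$ and $\lambda=\pm\|y\|$ such that*
$$z^*z=e_F\ne0,\qquad yz=\lambda z .$$

*Proof.* Choose a finitely supported $n\in\mathbb N^S$ such that the finite set $P_n=\{p:d(p)\le n\}$ contains $p$ and $q$ for each monomial $V_pV_q^*$ of $y$. For $p\in P_n$ put
$$F(p)=\{s:d_s(p)<n_s\},\qquad u_p=V_p\,e_{F(p)} .$$
Then $u_p^*u_p=e_{F(p)}$, which depends only on $d(p)$.

We claim that $u_p^*u_q=0$ for $p\ne q$. By Lemma 1 we may assume that $p=ra$ and $q=rb$ as there, so that
$$u_p^*u_q=e_{F(p)}V_bV_a^*e_{F(q)} .$$
By symmetry assume $b\ne1$, say $b=sb'$. The letter $s$ does not occur in $a$, so $d_s(p)<d_s(q)\le n_s$. Thus $s\in F(p)$ and $e_{F(p)}V_b=0$, proving the claim.

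Consequently, for each $m\le n$, the elements $u_pu_q^*$ with $d(p)=d(q)=m$ either all vanish or form a system of matrix units. Different values of $m$ give orthogonal systems. The span $D$ of all these elements is therefore a finite direct sum of matrix algebras.

For $d(p)=d(q)\le n$, expanding $e_{F(p)}$ gives
$$u_pu_q^*=V_pV_q^*+\sum_c\pm V_{pc}V_{qc}^* ,$$
where $c$ runs over the products of nonempty sets of pairwise adjacent letters of $F(p)$. Here $d(pc)=d(qc)\le n$. Downward induction on the length of $p$ shows that $V_pV_q^*\in D$. Hence $y\in D$.

In some nonzero summand of $D$, say the one indexed by $m$, the Hermitian matrix of $y$ has an eigenvalue $\lambda=\pm\|y\|$. Let $(\xi_p)_{d(p)=m}$ be a unit eigenvector. Take $z=\sum_p\xi_pu_p$ and $F=\{s:m_s<n_s\}$. ∎

## 3. Proof of the Proposition

The compact group $\mathbb T^S$ acts continuously on $\mathcal T$ by $V_s\mapsto\zeta_sV_s$. This *gauge action* fixes each $e_F$, so it descends to $A$. Averaging over it gives a faithful positive contraction $E:A\to A$. The map $E$ fixes monomials of degree $0$ and kills those of nonzero degree.

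Replacing $x$ by a multiple of $x^*x$, we may assume that $x\geq0$ and $\|E(x)\|=1$. Choose a self-adjoint polynomial $y$ with $\|x-y\|<\frac12$. Apply Lemma 3 to $E(y)$ and fix the resulting $\lambda$. Then $|\lambda|=\|E(y)\|>\frac12$.

Consider triples $(z,F,R)$, where $z\in A$, the set $F\subseteq S$ is finite, and $R$ is a linear combination of $k\ge0$ monomials of nonzero degree, such that
$$z^*z=e_F\ne0,\qquad z^*yz=e_F(\lambda+R)e_F .\tag{3.1}$$
Note that the first equation implies $z=ze_F$. The homogeneous polynomial $z$ from Lemma 3 gives such a triple, with $R=z^*(y-E(y))z$.

If $(z,F,R)$ satisfies (3.1) and $s\notin F$, then by (2.1) so does
$$\bigl(zV_s,\ F\cap\operatorname{lk}(s),\ V_s^*RV_s\bigr).\tag{3.2}$$
The new projection is nonzero because it dominates $e_F$. By Lemma 1, this move does not increase the number $k$ of monomials.

Choose a triple, and an expression for $R$, with $|F|+k$ minimal. By (3.2), $F\subseteq\operatorname{lk}(s)$ for every $s\notin F$. So **$F$ is a block.**

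Suppose that $k>0$. Take a monomial $V_pV_q^*$ of $R$ and a letter $s$ with $d_s(p)\ne d_s(q)$.

- If $s\in F$, then $e_FV_pV_q^*e_F=0$ by (2.2), so this monomial can be deleted from $R$.
- If $s\notin F$, choose a neighbour $t$ of $s$ in $\Gamma^{\rm opp}$. Then $t\notin F$, since $F$ is a block. Apply (3.2) successively to the letters of $w=s^Nt$, with $N$ large. This replaces $R$ by $V_w^*RV_w$, which removes the monomial by Lemma 2.

Both cases contradict minimality. So **$k=0$**, and $z^*yz=\lambda e_F$. It follows that
$$\|z^*xz-\lambda e_F\|\le\|x-y\|<|\lambda| .$$
Hence $z^*xz$ has an inverse $v$ in $e_FAe_F$, and $(vz^*)\,x\,z=e_F\neq0$. ∎

## 4. Independence of the relations

We first recall why the left translations $L_s\delta_p=\delta_{sp}$ on $\ell^2(P)$ satisfy relations 1–3. Two words represent the same element of $P$ exactly when they differ by swaps of consecutive letters that are adjacent in $\Gamma$. Deleting the first occurrence of $s$ respects this equivalence. So $P$ is left cancellative and $L_s$ is an isometry.

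The property "$s$ occurs, and all letters before its first occurrence lie in $\operatorname{lk}(s)$" is invariant under swaps, so it characterises $sP$. Hence $sP\cap tP=\emptyset$ for distinct non-adjacent $s,t$, which gives relation 3. For adjacent $s,t$ it shows that $tp\in sP$ if and only if $p\in sP$, which gives relation 2.

We thus have a representation $L$ of $\mathcal T$ onto the Toeplitz algebra. Since $L(e_F)\delta_1=\delta_1$, every $e_F$ is nonzero in $\mathcal T$.

**Lemma 4.** *Let $B$ be a block and let $Q\subseteq P$ be the submonoid generated by $S\setminus B$. Let $X\subseteq\mathcal T$. Suppose that for all $f\in X$ and $a\in P$ there is $c\in Q$ with $fV_{ac}=0$. Then $e_B\notin\langle X\rangle$.*

*Proof.* Given $f\in X$, a monomial $\mu$ and $p\in Q$, we claim that there is $q\in pQ$ with
$$f\mu V_qe_B=0 .$$
If $\mu V_pe_B=0$, take $q=p$. Otherwise $\mu V_p=V_aV_b^*$ for some $a,b\in P$, and $b\in Q$ by (2.2). Choose $c\in Q$ with $fV_{ac}=0$ and take $q=pbc$. Then $f\mu V_q=fV_{ac}=0$.

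By (2.2), the displayed equation persists when $q$ is replaced by any element of $qQ$. Now let $x=\sum_i x_if_i\mu_i$ be a finite sum with $x_i\in\mathcal T$, $f_i\in X$ and monomials $\mu_i$. Treating the terms one after another, we find $q\in Q$ with $xV_qe_B=0$. Then $(e_B-x)V_qe_B=V_qe_B$ has norm $1$, so $\|e_B-x\|\ge1$. Such sums $x$ are dense in $\langle X\rangle$. ∎

## 5. Proof of the Theorem

**(a)** Let $I$ be an ideal. The family of blocks $B$ with $e_B\in I$ is upward closed, because $e_{B'}\le e_B$ for $B\subseteq B'$. Let $J\subseteq I$ be the ideal generated by these $e_B$. If $J\ne I$, the Proposition applied to a nonzero element of $I/J$ gives a block $B$ with $e_B\in I\setminus J$. This is absurd, so $I=J$.

Conversely, let $\mathcal U$ be upward closed and let $B\notin\mathcal U$ be a block. Each $C\in\mathcal U$ contains a letter $s\notin B$, and $e_CV_{as}=0$ for all $a\in P$ by (2.2). Lemma 4 gives $e_B\notin\langle e_C:C\in\mathcal U\rangle$. So the two maps in (a) are mutually inverse, and both preserve inclusion.

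**(b)** The kernel $M$ of $\mathcal T\to\mathcal O$ corresponds under (a) to the family of all nonempty blocks. Thus $\mathcal O\ne0$, and the only block $B$ with $e_B\neq0$ in $\mathcal O$ is the empty one. By the Proposition, every nonzero $x\in\mathcal O$ satisfies $gxg'=1$ for some $g,g'$. Also $\mathcal O\ne\mathbb C$, since it contains two isometries with orthogonal ranges. This is the standard characterisation of a unital purely infinite simple C\*-algebra.

**(c)** The kernel of $L$ contains no $e_B$, so it is zero by (a). Hence $\mathcal T$ is the Toeplitz algebra.

By Lemma 1, $V_pV_p^*V_qV_q^*$ is either $0$ or $V_uV_u^*$, where $u=pb=qa$. Applying $L$ shows that $pP\cap qP$ is $\emptyset$ or $uP$, respectively. So $V$ is Nica covariant.

Conversely, let $W$ be Nica covariant. For distinct non-adjacent $s,t$ we have $sP\cap tP=\emptyset$, which gives relation 3. For adjacent $s,t$ we have $sP\cap tP=stP$, so
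$$W_sW_s^*W_tW_t^*=W_sW_tW_s^*W_t^* .$$
Multiplying by $W_s^*$ on the left and $W_t$ on the right gives relation 2. Hence $\mathcal T=C^*(P)$.

Finally, let $M'=\langle f_H: H\text{ a foundation set}\rangle$. Every finite component $C$ is a foundation set. Indeed, if a word $p$ has a letter in $C$, then $p\in sP$ for the first such letter $s$; otherwise $ps=sp$ for any $s\in C$. Since $f_C=e_C$, we get $M\subseteq M'$.

For a foundation set $H$ and $a\in P$ there is $c\in P$ with $ac\in HP$, and then $f_HV_{ac}=0$. Lemma 4 with $B=\emptyset$ gives $1\notin M'$. As $M$ is maximal by (b), we conclude that $M'=M$. So $\mathcal O$ is the boundary quotient. ∎
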